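# Phase-space dynamics of the $M$-site Bose–Hubbard model throughout the Josephson regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Bose–Hubbard model is described by a positive, number-squeezed Husimi distribution, for which we derive an exact evolution equation. From it we prove that the dynamics is that of an ensemble of Gross–Pitaevskii trajectories, up to an error of order $\max(1/n,\sqrt{|U|/n\Delta})$. Here $n$ bounds the initial occupation of a site, $U$ is the interaction and $\Delta$ the hopping. The estimate holds for arbitrarily correlated initial states and is uniform in the number of sites, the particle number and the interaction. It therefore covers the thermodynamic limit and the whole range $|U|\ll n\Delta$. Corrections are obtained to all orders with the same uniformity. We also show that the truncated $SU(M)$ Husimi equation fails for $U\gg\Delta$, and that no classical ensemble depending linearly on the state can improve the rate $\sqrt{|U|/n\Delta}$.

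## I. Introduction

Phase-space distributions turn the classical limit into a comparison of two evolution equations. We carry out this comparison for the Bose–Hubbard Hamiltonian

$$
\hat H=\sum_j\epsilon_j\hat n_j-\Delta\sum_{(j,k)}\hat a_j^\dagger\hat a_k+\frac U2\sum_j\hat n_j(\hat n_j-1). \tag{1}
$$

The lattice is any connected graph with $M$ sites and at most $D$ neighbors per site, and $(j,k)$ runs over ordered pairs of neighbors. We take $\hbar=1$ and $\Delta>0$, while $U$ and the $\epsilon_j$ are arbitrary real numbers.

Trimborn, Witthaut and Korsch [1] derived exact equations for the $SU(M)$ Husimi and Glauber–Sudarshan distributions of this model on a chain. These consist of the Liouville equation of the discrete Gross–Pitaevskii equation (GPE) and a correction of order $1/N$. The underlying limit is $N\to\infty$ at fixed $M$ and fixed $UN$.

At fixed $UN$ there is an extensive rigorous theory. It includes the rate $1/N$ [2], general initial states [3], expansions to all orders [4] and local improvements on lattices [5]. Less is known in two other directions.

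The first is large volume at fixed density. For continuum gases, Refs. [6] require the volume to be small compared with the density. Ferretti and Koskinen, and then Ferretti [7], take the thermodynamic limit first. They treat nearly coherent, condensed states, with a coupling inversely proportional to the density.

The second is the Josephson regime $\Delta/n\ll|U|\ll n\Delta$ [8], which extends up to the scale of the Mott transition. Classical dynamics is expected there on physical grounds [9]. The usual mean-field estimates, however, grow like $e^{C|U|Nt}/N$. Over one plasma period they lose their content once $|U|N/\Delta$ exceeds a multiple of $(\ln N)^2$, whereas for two sites the regime extends to $|U|N/\Delta\sim N^2$.

The present paper removes both restrictions at once. Put

$$
h_0=\max\Big(\frac1n,\sqrt{\frac{|U|}{n\Delta}}\Big),\qquad \omega_0=\max\big(\Delta,\sqrt{|U|n\Delta}\big), \tag{2}
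$$

and let $h_0\le1$. To every $N$-particle state with at most $n\ge2$ particles per site, and every time $T$, we assign an explicit probability distribution of GPE solutions $\alpha(t)$ such that

$$
\frac1n\Big|\langle\hat a_j^\dagger\hat a_k\rangle_T-\mathbb E\,\bar\alpha_j(T)\alpha_k(T)\Big|\le C\,h_0\,e^{C\sqrt b\,\omega_0T}. \tag{3}
$$

The constant $C$ depends only on $D$. The factor $b$ describes the possible accumulation of particles. It is at most $\min(M,2e^{C\Delta T})$ on any lattice and at most $C(1+\Delta T)^d$ on $d$-dimensional cubic lattices. The full result, Eq. (28), needs only a moment bound on the occupations and covers general observables. To our knowledge no earlier estimate is uniform in the volume, the coupling and the state.

Several ingredients have precedents. Number-phase distributions appear in Refs. [10], and phase spaces enlarged by further on-site operators in Ref. [11]. The comparison of the two dynamics follows the usual proof of Egorov's theorem [12], and weighted particle numbers are standard in bosonic propagation bounds [13]. The new step is to treat the occupation as an independent coordinate, resolved on a scale set by the interaction. The classical growth rate then drops from $|U|n$ to $\omega_0$, and the quantum corrections are controlled by positivity.

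Section II introduces the distribution and Sec. III its differential algebra. Section IV contains the exact equation and the error estimates. Section V shows that the rate is optimal.

## II. Number-squeezed coherent states

### A. Scales

Let $\hat\rho_0$ be a density operator with a fixed but arbitrary particle number $N$. Our only assumption on it is

$$
\langle\hat n_j^{\,q}\rangle_0\le n^q\quad\text{for all }j, \tag{4}
$$

for one integer $q$ with $2\le q\le n$. A state with at most $n$ particles per site satisfies this with $q=n$.

We fix a time interval $[0,T]$ and define

$$
b=\inf_{\gamma\ge0}\ e^{2D\Delta T\sinh(\gamma/2)}\max_j\sum_ke^{-\gamma\,{\rm dist}(j,k)} . \tag{5}
$$

The choices $\gamma=0$, $\gamma=\ln 2D$ and $\gamma=1/(1+\Delta T)$ give the three bounds on $b$ quoted above. Our scales are

$$
\nu=14nb,\quad \kappa=\max\Big(1,\sqrt{\frac{|U|\nu}\Delta}\Big),\quad h=\frac\kappa\nu,\quad\omega=\kappa\Delta,\quad u=\frac Uh . \tag{6}
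$$

They satisfy $\Delta\le\omega$, $|u|\le\omega$, $h\le h_0$ and $\omega\le\sqrt{14b}\,\omega_0$. We assume $h\le1$ and write $\hat z_j=\hat a_j/\sqrt\nu$ and $\hat w_j=h\hat n_j$.

Below, the constant $c$ depends only on $D$. Constants $C$, including those in $O(\cdot)$, may also depend on the order of a derivative or an expansion. They never depend on $M,N,n,q,U,\Delta,\epsilon_j,T$ or the state.

### B. The extended phase space

Each site carries a point $X_j=(z_j,w_j)\in\mathbb C\times\mathbb R$, with $\theta_j=\arg z_j$. Let $\Phi_t$ be the flow of the vector field $V$ given by

$$
\dot z_j=-i(\epsilon_j+uw_j)z_j+i\Delta\sum_{k\sim j}z_k,\qquad \dot w_j=-2\omega\sum_{k\sim j}{\rm Im}(\bar z_jz_k). \tag{7}
$$

It conserves $\sum_j|z_j|^2$ and each $w_j-\kappa|z_j|^2$, so it exists for all times. On the paraboloids $w_j=\kappa|z_j|^2$ it is the GPE for $\alpha=\sqrt\nu z$:

$$
i\dot\alpha_j=\epsilon_j\alpha_j+U|\alpha_j|^2\alpha_j-\Delta\sum_{k\sim j}\alpha_k .
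$$

Observables are smooth functions $F(X)$, measured by

$$
\|F\|_r=\sum_{l=1}^r\ \sum_{j_1,\dots,j_l}\sup_X|\nabla_{j_1}\cdots\nabla_{j_l}F| . \tag{8}
$$

Here $\nabla_j$ is the derivative with respect to $X_j\in\mathbb R^3$. For a function of a few sites with bounded derivatives, and for lattice averages of such functions, $\|F\|_r$ is bounded independently of $M$.

### C. The states

We filter the Glauber state $|\alpha\rangle$, $\alpha=\sqrt\nu z$, through a Gaussian window in the occupations:

$$
|X\rangle=\prod_j(2\pi h)^{-1/4}e^{-(\hat w_j-w_j)^2/4h}\,|\alpha\rangle,\qquad Q(X)=\Big(\frac\nu\pi\Big)^M\langle X|\hat\rho|X\rangle . \tag{9}
$$

Integrating first over $z$ and then over $w$ shows that $Q$ is a probability density. On one site, the linear map $\hat\rho\mapsto Q$ sends $|m\rangle\langle m'|$ to

$$
\frac\nu\pi\frac{e^{-|\alpha|^2}\bar\alpha^m\alpha^{m'}}{\sqrt{2\pi h\,m!\,m'!}}\exp\Big[-\frac{\big(w-h\frac{m+m'}2\big)^2}{2h}-\frac h8(m-m')^2\Big]. \tag{10}
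$$

At fixed $N$, $Q$ is a finite sum of products of such functions. This justifies all integrations by parts below.

Averaging over the phases leaves only $m=m'$. Thus $w_j$ and $|z_j|$ can be generated by drawing occupations $m_j$ from $\hat\rho$ and setting

$$
w_j=hm_j+\sqrt h\,\eta_j,\qquad \nu|z_j|^2=\Gamma_j . \tag{11}
$$

The $\eta_j$ are standard Gaussian variables and the $\Gamma_j$ are Gamma variables of shape $m_j+1$, all drawn independently. By (4) and Minkowski's inequality,

$$
\int(\nu|z_j|^2)^q\,Q_0=\langle(\hat n_j+1)\cdots(\hat n_j+q)\rangle_0\le(2n)^q . \tag{12}
$$

## III. Differential algebra

### A. Operator correspondences

As in Refs. [1,14], we translate the multiplication of $\hat\rho$ by operators into operations on $Q$. We drop the site index and write $\partial=\partial_z$, $\bar\partial=\partial_{\bar z}$. The operator $\Lambda=i\partial_\theta$ multiplies (10) by $m-m'$. Changing $m$ or $m'$ by one in (10) gives

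$$
\begin{aligned}
\hat z\hat\rho&\ \mapsto\ (z+\bar\partial/\nu)\,e^{h\partial_w/2}e^{h(2\Lambda-1)/8}Q,\\
\hat z^\dagger\hat\rho&\ \mapsto\ \bar z\,e^{-h\partial_w/2}e^{-h(2\Lambda+1)/8}Q,\\
\hat\rho\hat z&\ \mapsto\ z\,e^{-h\partial_w/2}e^{h(2\Lambda-1)/8}Q,\\
\hat\rho\hat z^\dagger&\ \mapsto\ (\bar z+\partial/\nu)\,e^{h\partial_w/2}e^{-h(2\Lambda+1)/8}Q .
\end{aligned}\tag{13}
$$

For the occupation one finds

$$
[\hat n,\hat\rho]\mapsto\Lambda Q,\qquad \tfrac12(\hat w\hat\rho+\hat\rho\hat w)\mapsto(w+h\partial_w)Q . \tag{14}
$$

The last operation multiplies (10) by $h(m+m')/2$. So does $y+\frac h2(z\partial+\bar z\bar\partial)$, where $y=\kappa|z|^2$. Every $Q$ therefore obeys, at each site, the constraint

$$
(w-y)Q=hYQ,\qquad Y=\tfrac12(z\partial+\bar z\bar\partial)-\partial_w . \tag{15}
$$

### B. Back to the complex plane

The constraint allows us to move $Q$ onto the paraboloids at small cost. Let $\xi=(w-y)/(1+y)$, and let $\tilde\xi$ be the point of $[-1,1]$ closest to $\xi$. At each site define

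$$
\Pi(z,w)=\Big(z\sqrt{1+\tilde\xi},\ y(1+\tilde\xi)\Big). \tag{16}
$$

The image of $Q$ under $\Pi$ is a probability measure $\mu$ on the phase space of the GPE. It depends linearly on $\hat\rho$.

Identify $Y$ with the vector $(z/2,-1)$ and put $\zeta=\xi\sqrt{1+y}$. Then

$$
\Pi X-X=\xi Y+r,\qquad r=\Big(z\big(\sqrt{1+\tilde\xi}-1-\xi/2\big),\ y(\tilde\xi-\xi)\Big).
$$

The factors multiplying $z$ and $y$ in $r$ have modulus at most $\xi^2$. Since $|z|^2\le y$, we get $|\xi Y|\le|\zeta|$ and $|r|\le2\zeta^2$.

From (11) and $h\le1$,

$$
|\zeta|\le\sqrt h\,\Big(|\eta|+\frac{|\Gamma-m|}{\sqrt{1+\Gamma}}\Big).
$$

The fourth moment of the bracket is bounded uniformly in $m$. Indeed, for $m\ge2$ we have $\mathbb E(\Gamma-m)^4\Gamma^{-2}=\mathbb E(\Gamma'-m)^4/[m(m-1)]\le C$, where $\Gamma'$ has shape $m-1$. Hence $\int\zeta^4Q\le Ch^2$. Taylor's formula and the Cauchy–Schwarz inequality now give

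$$
\int F\,d\mu-\int FQ=\sum_j\int\xi_j(Y_jF)\,Q+O(h\|F\|_2).
$$

In the sum we use (15) and integrate by parts. As ${\rm div}\,Y=1$ and $Yy=y$,

$$
\int\xi\,(YF)\,Q=-h\int\Big[\frac{Y^2F}{1+y}+\frac{YF}{(1+y)^2}\Big]Q .
$$

At site $j$ the square bracket is bounded by $C(|\nabla_jF|+|\nabla_j^2F|)$. We conclude that, for every state,

$$
\Big|\int F\,d\mu-\int FQ\Big|\le Ch\|F\|_2 . \tag{17}
$$

## IV. Dynamics

### A. The Husimi distribution

Insert (13) and (14) into $\partial_t\hat\rho=-i[\hat H,\hat\rho]$. The term $-U\hat N/2$ drops out because $N$ is fixed. With $R_{jk}=\partial_{w_j}-\partial_{w_k}$, $B_{jk}=(\Lambda_k-\Lambda_j-1)/4$ and $\Delta\nu=\omega/h$, we obtain the **exact evolution equation**

$$
\partial_tQ=\mathcal L(h)Q,\qquad
\mathcal L(s)=\sum_j(\epsilon_j+uw_j+us\,\partial_{w_j})\partial_{\theta_j}+\sum_{(j,k)}A_{jk}(s)e^{sB_{jk}}, \tag{18}
$$

$$
A_{jk}(s)=-i\omega\,\bar z_jz_k\frac{\sinh(sR_{jk}/2)}{s/2}+i\Delta\big(\bar z_j\bar\partial_ke^{-sR_{jk}/2}-z_k\partial_je^{sR_{jk}/2}\big). \tag{19}
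$$

A comparison with (7) shows that $\mathcal L(0)=-V\cdot\nabla$ is the classical Liouville operator.

The exponentials in (19) are real translations. The factor $e^{sB_{jk}}$ is a rotation through an imaginary angle, which is unbounded on general functions. On $Q$ it is controlled by positivity. Let $v$ have the components $v_k=s/2$, $v_j=-s/2$ and zero elsewhere. Completing the square in (10) gives

$$
e^{sB_{jk}}Q=e^{(s^2/h-s)/4}\Big(\frac\nu\pi\Big)^M\langle z,w+v|\hat\rho|z,w-v\rangle .
$$

Since $\hat\rho\ge0$, it follows that

$$
|e^{sB_{jk}}Q|\le\tfrac12\big[Q(z,w+v)+Q(z,w-v)\big],\qquad0\le s\le h. \tag{20}
$$

We now expand $\int F\,\mathcal L(s)Q$ in $s$ at fixed $Q$. Let $L_p$ be the transpose of the $p$th Taylor coefficient of $\mathcal L(s)$, so that $L_0=V\cdot\nabla$. For $p\ge1$, $L_p$ is a sum of site and bond terms with derivatives of orders $1$ to $p+1$. Their coefficients are polynomials in $z,\bar z$ of degree at most $p+2$, with prefactors $O(\omega)$.

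To bound the remainder, write $(2/s)\sinh(sR/2)=R\int_{-1/2}^{1/2}e^{s\tau R}d\tau$. Differentiate a bond term $K$ times in $s$, and move all operators except $e^{sB_{jk}}$ onto $F$. The function that multiplies $e^{sB_{jk}}Q$ then consists of real translates of derivatives of $F$ at the sites $j,k$. These have orders $1$ to $K+1$ and coefficients bounded by $C\omega(1+|z_j|+|z_k|)^{K+2}$.

The shifts in (20) leave moments of $z$ unchanged, and each site belongs to at most $2D$ ordered bonds. The site terms are linear in $s$ and are bounded directly. Taylor's formula thus yields, for $K\ge1$,

$$
\Big|\frac d{dt}\int FQ-\sum_{p<K}h^p\int(L_pF)Q\Big|\le C\omega h^K\|F\|_{K+1}\max_j\int(1+|z_j|^{K+2})Q . \tag{21}
$$

### B. The local density

Fix a site $j$, and put $g_k=e^{-\gamma\,{\rm dist}(j,k)}$ and $\mathcal N=\nu\sum_kg_k|z_k|^2$. Then

$$
L_0\mathcal N=i\Delta\nu\sum_{(k,l)}(g_k-g_l)\bar z_kz_l .
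$$

For neighbors, $|g_k-g_l|\le2\sinh(\gamma/2)\sqrt{g_kg_l}$. The absolute values of the terms therefore add up to at most $2D\Delta\sinh(\gamma/2)\,\mathcal N$. This bounds the growth of $\mathcal N$ along classical trajectories.

In the quantum case we test (18) against $\mathcal N^q$, which depends neither on $w$ nor on the phases. The site terms vanish, and the transpose of $A_{kl}(h)$ acts like that of $A_{kl}(0)$. By (20),

$$
\frac d{dt}\int\mathcal N^qQ\le2qD\Delta\sinh(\gamma/2)\int\mathcal N^qQ .
$$

In both cases Minkowski's inequality and (5) give

$$
\max_j\big\|\nu|z_j|^2\big\|_{L^q,\,t}\le b\,\max_j\big\|\nu|z_j|^2\big\|_{L^q,\,0},\qquad0\le t\le T. \tag{22}
$$

Call an initial probability measure *admissible* if the maximum on the right is at most $5n$. By (12), $Q_0$ is admissible. So is $\mu_0$, because $\Pi$ at most doubles $|z_j|^2$. For $Q_t$, and for every classically evolved admissible measure, we obtain

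$$
\int|z_j|^{2q}\le(5/14)^q\le e^{-q}. \tag{23}
$$

Call a function *negligible* if it depends on a bounded number of amplitudes $z_k$, vanishes when all of them satisfy $|z_k|\le1$, and is at most $C\max_k|z_k|^{2q}$ in modulus. By (23), its average is $O(e^{-q})$.

### C. Liouville dynamics

On a large lattice some site will have a large amplitude, so suprema of derivatives of $\Phi_t$ are of no use. We compare both dynamics with an auxiliary flow instead.

Fix a smooth $\chi$ with values in $[0,1]$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Write $\chi_j=\chi(|z_j|)$. Let $\tilde V$ be the field (7) with the hopping term in $\dot z_j$ multiplied by $\chi_j$. Its flow $\tilde\Phi_t$ preserves the set $\Omega=\{|z_j|\le2\text{ for all }j\}$.

The derivative of $\tilde V_k$ contains one large term, $\delta z_k\mapsto-i(\epsilon_k+uw_k)\delta z_k$. This term generates a rotation and changes no norms. All other contributions to the first and higher derivatives are $O(\omega)$ on $\Omega$, and involve only $k$ and its neighbors. Define

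$$
I_r(t)=\max_k\sum_{j_1,\dots,j_r}\sup_\Omega|\nabla_{j_1}\cdots\nabla_{j_r}(\tilde\Phi_t)_k| .
$$

Differentiate the equations of motion $r$ times and remove the rotation by variation of constants. The chain rule gives

$$
I_r(t)\le\delta_{r1}+\omega\int_0^t\Big[cI_r+C\sum_{i\ge2}\ \sum_{r_1+\dots+r_i=r}I_{r_1}\cdots I_{r_i}\Big]ds ,
$$

where all $r_1,\dots,r_i\ge1$. Gronwall's inequality and induction on $r$ yield $I_r\le Ce^{rc\omega t}$.

The map $\sigma$ with components $\sigma_j=(\chi_jz_j,w_j)$ takes values in $\Omega$ and has bounded derivatives. Hence $\mathcal U_tF=F\circ\tilde\Phi_t\circ\sigma$ satisfies

$$
\|\mathcal U_tF\|_r\le Ce^{rc\omega t}\|F\|_r . \tag{24}
$$

It solves the classical transport equation up to the defect

$$
E_t=(\partial_t-L_0)\,\mathcal U_tF=\sum_j\big[\tilde V_j\circ\sigma-(\nabla_j\sigma_j)V_j\big]\cdot\big(\nabla_j(F\circ\tilde\Phi_t)\big)\circ\sigma . \tag{25}
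$$

The terms containing $\epsilon_j+uw_j$ cancel in the square bracket, because $\sigma_j$ commutes with rotations and fixes $w_j$. What remains grows at most quadratically. It vanishes if the amplitudes at $j$ and its neighbors are at most one, so it is $\omega$ times a negligible function. Similarly, $|\mathcal U_0F-F|\le\sum_j(1-\chi_j)|z_j|\sup|\nabla_jF|$. For every measure obeying (23), therefore,

$$
\int|E_t|\le C\omega e^{-q}e^{c\omega t}\|F\|_1,\qquad\int|\mathcal U_0F-F|\le Ce^{-q}\|F\|_1 .
$$

On the classical side, $\frac d{ds}(\mathcal U_{t-s}F)\circ\Phi_s=-E_{t-s}\circ\Phi_s$. Integrating over $s$ and over an admissible measure $\lambda$ gives

$$
\int F\circ\Phi_t\,d\lambda=\int\mathcal U_tF\,d\lambda+O\big(e^{-q}e^{c\omega t}\|F\|_1\big). \tag{26}
$$

On the quantum side, we integrate $\frac d{ds}\int(\mathcal U_{t-s}F)Q_s$ in the same way. Using (21) with $K=1$, together with (23) and (24), we find

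$$
\int FQ_t=\int(\mathcal U_tF)Q_0+O\big((h+e^{-q})e^{2c\omega t}\|F\|_2\big). \tag{27}
$$

Now apply (17) to $F$ at time $t$ and to $\mathcal U_tF$ at time $0$, and use (26) with $\lambda=\mu_0$. This proves the **main result**: for every state satisfying (4), for $h\le1$ and for $0\le t\le T$,

$$
\boxed{\ \Big|\int F\,d\mu_t-\int F\circ\Phi_t\,d\mu_0\Big|\le C\,(h+e^{-q})\,e^{2c\omega t}\,\|F\|_2\ } \tag{28}
$$

Here $\mu_t$ is the distribution of the exact quantum state $\hat\rho_t$, and $\Phi_t$ acts on $\mu_0$ as the GPE flow. The constants $c$ and $C$ depend only on $D$.

### D. Expectation values

For a function of the occupations, (11) gives $\int f(w)Q=\langle f(\hat w)\rangle+O(h\|f\|_2)$. The ensemble thus reproduces the number statistics with a resolution of $1/h$ particles. For $|U|\gg\Delta$ this is finer than $\sqrt\nu$.

For a monomial $\mathcal P=\prod_jz_j^{r_j}\bar z_j^{r'_j}$, integration of (10) gives

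$$
\int\mathcal P\,Q=e^{-h\sum_j(r_j-r_j')^2/8}\Big\langle\prod_j\hat z_j^{r_j}\hat z_j^{\dagger r'_j}\Big\rangle . \tag{29}
$$

Let the degree be at most $2q$. Reordering the operators then costs $O(1/\nu)$, and $1/\nu\le h$. Multiplying $\mathcal P$ by the $\chi_j$ of its sites changes it by a negligible function and makes its norm (8) finite. Hence, for any ordering $\hat{\mathcal P}$,

$$
\Big|\langle\hat{\mathcal P}\rangle_t-\int\mathcal P\circ\Phi_t\,d\mu_0\Big|\le C(h+e^{-q})e^{2c\omega t}, \tag{30}
$$

where $C$ also depends on the degree.

If $q\ge\ln n$, then $h+e^{-q}\le2h_0$. Taking $\mathcal P=\bar z_jz_k$ and absorbing $\nu/n\le28e^{C\Delta T}$ into the exponential proves (3). Three cases are worth noting.

* For fixed $M$ and $UN$ the error is $Ce^{Ct}/N$. This is the limit considered in Ref. [1].
* For fixed $Un/\Delta$ the error at any fixed time is $O(1/n)$, uniformly in the volume.
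* For $(\ln n)^2\Delta/n\le|U|\ll n\Delta$ we may take $T=1/\Delta$, so that $b\le C$. The error then tends to zero up to a small multiple of the Ehrenfest time $\omega_0^{-1}\ln(1/h_0)$, on lattices of any size.

### E. Higher orders

Let $\tilde L_p$ be $L_p$ with each local term multiplied by the $\chi_j$ of its sites. Then $\|\tilde L_pF\|_r\le C\omega\|F\|_{r+p+1}$. If $2q\ge K+2$ and $1\le p<K$, the coefficients of $(L_p-\tilde L_p)/\omega$ are negligible. Keeping $K$ terms of (21) in the derivation of (27) gives

$$
\begin{aligned}
\int FQ_t={}&\int(\mathcal U_tF)Q_0+\sum_{p=1}^{K-1}h^p\int_0^tds\int(\tilde L_p\mathcal U_{t-s}F)Q_s\\
&+O\big((h^K+e^{-q})e^{(K+1)c\omega t}\|F\|_{K+1}\big).
\end{aligned}
$$

Define $\mathcal U^{(0)}_t=\mathcal U_t$ and $\mathcal U_t^{(l)}=\sum_{p=1}^l\int_0^t\mathcal U_s^{(l-p)}\tilde L_p\,\mathcal U_{t-s}\,ds$. We argue by induction on $K$, expanding the $p$th term to order $K-p$. This uses $2(K-p)+p+1\le2K$ derivatives of $\mathcal U_{t-s}F$. With (24) we obtain

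$$
\Big|\int FQ_t-\sum_{l<K}h^l\int(\mathcal U^{(l)}_tF)Q_0\Big|\le C(h^K+e^{-q})e^{2Kc\omega t}\|F\|_{2K}. \tag{31}
$$

The first correction can be moved into the initial data, as Keller, Lasser and Ohsawa did in flat phase space [15]. Put

$$
\mathcal G=\sum_j\Big(\frac12\partial_{w_j}^2+\frac18\partial_{\theta_j}^2+\frac1{2\kappa}\partial_j\bar\partial_j\Big),\qquad W=2Q-e^{h\mathcal G}Q .
$$

The commutators of the three parts of $\mathcal G$ with $\mathcal L(0)$ are, in this order,

$$
\sum_ju\,\partial_{w_j}\partial_{\theta_j},\qquad\sum_{(j,k)}A_{jk}(0)B_{jk},\qquad-\frac{i\Delta}2\sum_{(j,k)}(\bar z_j\bar\partial_k+z_k\partial_j)R_{jk}.
$$

For the second we used that $A_{jk}(0)$ raises $\Lambda_j$ and lowers $\Lambda_k$ by one. The three add up to $\mathcal L'(0)$. Transposition gives $L_1=[L_0,\mathcal G]$.

The operator $e^{h\mathcal G}$ adds independent Gaussian noise to $w_j$, $\theta_j$ and $z_j$, with mean squares $h$, $h/4$ and $1/(2\nu)$. This raises the $L^{2q}$ norm of $\sqrt\nu z_j$ by at most $\sqrt{n/2}$. Since $(\sqrt2+1/\sqrt2)^2<5$, the measure $e^{h\mathcal G}Q_0$ is admissible. By (12) and (22), $e^{s\mathcal G}Q_t$ obeys (23) for $0\le s\le h$.

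Let $\tilde{\mathcal G}$ be $\mathcal G$ with $\partial_{\theta_j}^2$ replaced by $\chi_j\partial_{\theta_j}^2$, so that $\|\tilde{\mathcal G}F\|_r\le C\|F\|_{r+2}$. Taylor's formula for $e^{s\mathcal G}$ gives

$$
\int FW_t=\int\big[(1-h\tilde{\mathcal G})F\big]Q_t+O\big((h^2+e^{-q})\|F\|_4\big). \tag{32}
$$

Now set $f=\mathcal U_{t-s}F$. Apply (21) with $K=2$ to $f$ and with $K=1$ to $\tilde{\mathcal G}f$:

$$
\frac d{ds}\int\big[(1-h\tilde{\mathcal G})f\big]Q_s=\int\Big[h\big(L_1-[L_0,\tilde{\mathcal G}]\big)f-(1-h\tilde{\mathcal G})E_{t-s}\Big]Q_s+O(\omega h^2\|f\|_4).
$$

Here $L_1-[L_0,\tilde{\mathcal G}]=\frac18\sum_j[L_0,(1-\chi_j)\partial_{\theta_j}^2]$, to which the rotation part of $L_0$ does not contribute. All coefficients in the integral on the right are therefore $\omega$ times negligible functions, and this integral is $O(\omega e^{-q}e^{3c\omega(t-s)}\|F\|_3)$. Integrate over $s$, use (32) at both ends, and apply (26) to the two parts of $W_0$. The result is

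$$
\Big|\int FW_t-\int(F\circ\Phi_t)\,W_0\Big|\le C(h^2+e^{-q})e^{4c\omega t}\|F\|_4 . \tag{33}
$$

By (29), $\int\bar z_jz_kW=\langle\hat z_j^\dagger\hat z_k\rangle+\delta_{jk}/(2\nu)+O(h^2)$. For $q\ge2\ln n$, two positive ensembles with the weights $2$ and $-1$ thus give the one-particle density matrix to accuracy $h_0^2=\max(n^{-2},|U|/n\Delta)$. Their trajectories solve the GPE with the constant on-site energies $\epsilon_j+u(w_j-\kappa|z_j|^2)$.

## V. Limits of the classical description

Two sites with $\epsilon_1=\epsilon_2$ suffice for this section. Put $S=N/2$, $J_+=J_x+iJ_y=\hat a_1^\dagger\hat a_2$ and $J_z=(\hat n_1-\hat n_2)/2$. Up to a constant, $\hat H=UJ_z^2-2\Delta J_x$. With $\{\cdot,\cdot\}$ the anticommutator, the Heisenberg equations are

$$
\dot J_+=iU\{J_z,J_+\}+2i\Delta J_z,\qquad\dot J_z=-2\Delta J_y . \tag{34}
$$

Below, operators without a time argument are taken at $t=0$. From (34), $\|J_z(t)-J_z\|\le2\Delta St$.

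### A. The $SU(M)$ distributions

Let $N\to\infty$ with $\Delta\ll U\ll N\Delta$, and take $t=1/(U\sqrt N)$. The map $A\mapsto iU\{J_z,A\}$ generates isometries, so (34) gives

$$
S^{-1}\big\|J_+(t)-e^{iUtJ_z}J_+e^{iUtJ_z}\big\|\le4U\Delta St^2+2\Delta t\to0 .
$$

The same estimate holds for the classical spin $\mathbf j$ of length $S$, with $j_+e^{2iUtj_z}$ as the approximate solution.

Take the coherent state along the $x$ axis. The quantum value of $\langle J_+(t)\rangle/S$ has the same limit as $\cos^{N-1}(Ut)$ [16], namely $e^{-1/2}$.

The $SU(2)$ Husimi function of this state is proportional to $(1+j_x/S)^N$. Under it, $j_+/S\to1$ and $j_z/\sqrt N$ becomes Gaussian with variance $1/2$. Its Liouville evolution therefore gives the limit $e^{-1}$. The Glauber–Sudarshan distribution is a point mass and gives $1$.

Both truncations of Ref. [1] thus make an error of order one. In the same limit $h\to0$ and $\omega t\to0$, so the error in (30) vanishes.

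### B. Arbitrary ensembles

Let $N$ be even and $\Delta/S\le|U|\le S\Delta$. Put $g=\sqrt{|U|/S\Delta}$ and $t_p=(|U|S\Delta)^{-1/2}$. Consider any affine map from states $\hat\rho$ to probability measures $\lambda_{\hat\rho}$ on any space. Suppose there are real functions $f_{a,t}$ such that, for all states,

$$
\Big|\int f_{a,t}^{\,l}\,d\lambda_{\hat\rho}-\big\langle(J_a(t)/S)^l\big\rangle\Big|\le\delta\le1,\qquad a=x,y,\quad l=1,2,\quad 0\le t\le t_p. \tag{35}
$$

No particular equation of motion is assumed.

Define operators $\hat f$ by ${\rm tr}\,\hat\rho\hat f=\int f\,d\lambda_{\hat\rho}$. They are integrals against a positive operator-valued measure, so they obey the Schwarz inequality $\hat f^\dagger\hat f\le\widehat{|f|^2}$. Applied to $f_1\pm if_2$, this gives the known noise inequality [17]

$$
\|[\hat f_1,\hat f_2]\|\le\|\widehat{f_1^2}-\hat f_1^2\|+\|\widehat{f_2^2}-\hat f_2^2\| .
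$$

By (35) the right side is at most $8\delta$. Replacing the $\hat f$ by the spin operators costs at most $6\delta$. Thus $\|[J_a(t),J_x]\|\le14\delta S^2$ for $a=x,y$.

We show that the dynamics does not allow these commutators to stay small. Let $P(t)=[J_+(t),J_x]/S^2$ and $Z(t)=[J_z(t),J_x]/S$, for $t\le t_0=\tau t_p$ with $\tau\le1$. Note that $|U|t_0=\tau g$, $S\Delta t_0=\tau/g$ and $1/S\le g\le1$. Then

$$
\|P(t)\|\le28\delta,\qquad Z(0)=iJ_y/S,\qquad\|Z(t)-Z(0)\|\le28\delta\tau/g,
$$

$$
\dot P=iU\{J_z(t),P\}+iU\{Z,J_+(t)\}/S+2i\Delta Z/S . \tag{36}
$$

Integrate (36) over $[0,t_0]$ in the Fock state $\psi$ with $J_z\psi=0$. Since $\|J_z(t)\psi\|\le2\tau/g$, the first term contributes $O(\delta)$. Replacing $Z(t)$ by $Z(0)$ in the other two terms also costs $O(\delta)$. The last term then vanishes, because $\langle J_y\rangle=0$.

For the middle term we use $\{J_z,J_\pm\}=J_\pm(2J_z\pm1)$ in (34) and its adjoint. This gives

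$$
S^{-1}\|(J_\pm(t)-J_\pm)\psi\|\le2\tau g\,(4\tau/g+1)+2\tau\le12\tau .
$$

Finally, $\langle\{Z(0),J_+\}\rangle/S=-(1+1/S)$. Altogether,

$$
56\delta\ge|\langle P(t_0)-P(0)\rangle|\ge\tau g(1-24\tau)-C\delta .
$$

Choosing $\tau=1/48$, we arrive at the **lower bound**

$$
\delta\ge c_0\sqrt{\frac{|U|}{N\Delta}} \tag{37}
$$

with a numerical constant $c_0>0$.

A comparison with (30), for $n=q=N$, shows that $\mu_0$ attains this bound up to a constant. Among positive ensembles that depend linearly on the state, our rate is therefore optimal, and the condition $|U|\ll n\Delta$ cannot be extended to $|U|\sim n\Delta$. In particular, the negative weight in (33) is unavoidable for a linear scheme.

## VI. Conclusion and Outlook

We have derived an exact equation for a number-squeezed Husimi distribution of the Bose–Hubbard model and bounded the error of its Liouville truncation. The classical limit requires neither a fixed number of sites nor a fixed value of $UN$, and the initial state need not be condensed. Its small parameter is $\max(1/n,\sqrt{|U|/n\Delta})$. In the Josephson regime this rate is optimal, and the error grows at a rate set by the plasma frequency.

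Some questions remain open. The constant in the exponent has not been optimized. At fixed $Un/\Delta$ on large cubic lattices, the factor $b$ limits the estimate to times of order $(\ln n)^{2/(d+2)}/\Delta$, and we do not know whether times of order $(\ln n)/\Delta$ can be reached for all states. Finally, the lower bound does not exclude better ensembles that are fitted to individual states.

## References

[1] F. Trimborn, D. Witthaut and H. J. Korsch, Phys. Rev. A **77**, 043631 (2008), arXiv:0802.1139; see also arXiv:0802.1142.

[2] I. Rodnianski and B. Schlein, arXiv:0711.3087; L. Chen, J. O. Lee and B. Schlein, arXiv:1103.0948.

[3] Z. Ammari and F. Nier, arXiv:1003.2054; Z. Ammari, M. Falconi and B. Pawilowski, arXiv:1411.6284.

[4] T. Paul and M. Pulvirenti, Discrete Contin. Dyn. Syst. **39**, 1891 (2019); L. Boßmann, S. Petrat, P. Pickl and A. Soffer, Pure Appl. Anal. **3**, 677 (2021).

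[5] M. Lemm, S. Rademacher and J. Zhang, arXiv:2412.13868.

[6] D.-A. Deckert, J. Fröhlich, P. Pickl and A. Pizzo, Adv. Math. **293**, 275 (2016); S. Petrat, P. Pickl and A. Soffer, Ann. Henri Poincaré **21**, 461 (2020).

[7] D. Ferretti and K. Koskinen, arXiv:2510.00839; D. Ferretti, arXiv:2612.11427.

[8] A. J. Leggett, Rev. Mod. Phys. **73**, 307 (2001).

[9] A. Polkovnikov, S. Sachdev and S. M. Girvin, Phys. Rev. A **66**, 053607 (2002); A. Polkovnikov, arXiv:0905.3384.

[10] K. W. Mahmud, H. Perry and W. P. Reinhardt, arXiv:cond-mat/0312016; M. R. Hush, A. R. R. Carvalho and J. J. Hope, arXiv:0912.3581.

[11] S. M. Davidson and A. Polkovnikov, arXiv:1406.1192.

[12] A. Bouzouina and D. Robert, Duke Math. J. **111**, 223 (2002); for spin lattices, J. Fröhlich, A. Knowles and E. Lenzmann, Lett. Math. Phys. **82**, 275 (2007).

[13] N. Schuch, S. K. Harrison, T. J. Osborne and J. Eisert, Phys. Rev. A **84**, 032309 (2011); J. Faupin, M. Lemm and I. M. Sigal, Phys. Rev. Lett. **128**, 150602 (2022).

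[14] R. Gilmore, C. M. Bowden and L. M. Narducci, Phys. Rev. A **12**, 1019 (1975).

[15] J. Keller, C. Lasser and T. Ohsawa, SIAM J. Math. Anal. **48**, 513 (2016).

[16] M. Kitagawa and M. Ueda, Phys. Rev. A **47**, 5138 (1993).

[17] B. Janssens, arXiv:quant-ph/0606093; L. Polterovich, Lett. Math. Phys. **102**, 245 (2012).
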